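\documentclass[preprint]{revtex4}
\usepackage{bm,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\Vxi}{{\bm\xi}}
\newcommand{\Veta}{{\bm\eta}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ar}{\mathcal A}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\title{Uniform semiclassical theory for all displacements and the number of blind spots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chord function of a pure state is its overlap with its own phase space translations, and its zeros are called blind spots. For the $n$th Bohr-quantized state on a convex curve, we derive a single expression for this function that holds from the origin through the diameter caustic, to all orders in $\hbar$. Its explicit leading term has a uniform error $O(\hbar)$ relative to the local envelope. The existing interpolation has relative errors of order $\hbar^{2/3}$ and diverges at the caustic. Outside a core of radius $O(\hbar)$, our expression locates every blind spot up to the caustic. There are always at least $2n-O(1)$ of them, some states have exactly $2n$, and under a nondegeneracy condition a classical integral gives their number up to a bounded error. In contrast, a generic nonconvex curve yields at least a constant times $n^2$ blind spots. A Fock state evolving under a cubic Hamiltonian passes from one regime to the other.
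\end{abstract}

\maketitle

\section{Introduction}

The overlap of an oscillator state with a displaced copy of itself can now be measured point by point, for instance in the motion of a trapped ion \cite{Home}. For excited states this overlap has fine structure over a wide range of displacements, so one needs a theory whose accuracy does not depend on the size of the displacement.

Let $\x=(p,q)$ and $\Vxi\wedge\x=\xi_pq-\xi_qp$. The translation by the {\it chord} $\Vxi$ is $\hat T_{\Vxi}=\exp(i\Vxi\wedge\hat\x/\hbar)$, and the {\it chord function}, or ambiguity function, of a normalized state is
\be
\chi(\Vxi)=\langle\psi|\hat T_{-\Vxi}|\psi\rangle
=\int dQ\;\psi^*(Q-\xi_q/2)\,\psi(Q+\xi_q/2)\,e^{-i\xi_pQ/\hbar}.
\label{chord}
\ee
It satisfies $\chi(-\Vxi)=\chi(\Vxi)^*$. At its zeros, the {\it blind spots} \cite{Blind}, the translated state is orthogonal to the original one. Blind spots need not exist: Gaussians have none, and neither do certain other states \cite{GJM}. They can also fill open sets \cite{holes}.

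For a state supported by a Bohr-quantized curve, Ozorio de Almeida, Vallejos and Saraceno \cite{OVS} expressed $\chi$ as a sum of waves, one for each {\it realization} of $\Vxi$ as a chord of the curve. If the curve is convex, this sum fails in two places. One is the locus of maximal chords, or diameters, where Zambrano and Ozorio de Almeida \cite{ZO08} replaced it by Airy functions. The other is the origin, near which $\chi$ is close to the classical average \cite{OVS}
\be
\chi_s(\Vxi)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\x(\theta)\wedge\Vxi/\hbar}
\label{classical}
\ee
over the angle variable $\theta$. The work closest to ours is \cite{ZO10}, where the same two authors proposed the interpolation
\be
\chi_{sc}=\chi_s-SP[\chi_s]+SP[\chi_w].
\label{old}
\ee
Here $\chi_w$ is the WKB form of \eqref{chord} and $SP$ denotes stationary phase evaluation. They tested \eqref{old} numerically, noted its divergence at the diameters, and estimated the closest blind spots from the covariance matrix. They also observed that the blind spots of their example appear to lie on radial lines. The small chord approximation has since been carried over to chaotic eigenstates \cite{ergodic} and to evolving coherent states \cite{TLO}. As far as we know, there is no error estimate valid for all chords, and no proof or count of the blind spots of a general Bohr-quantized state.

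We obtain both by comparing $\chi$ with the chord function of a Fock state. The strategy of mapping onto a solvable integral is that of Chester, Friedman and Ursell \cite{CFU}. In collision theory, Bessel and Laguerre functions were used in this way by Stine and Marcus \cite{StineMarcus} and by Child and Hunt \cite{ChildHunt}. Here a comparison function and its derivative are not enough, because near the origin $\chi$ depends on the whole curve. We show that one further term repairs this to all orders. The idea that zeros lie where two waves have equal amplitudes is also familiar, from Husimi functions \cite{Toscano} and from Fourier transforms of convex bodies \cite{Kobayashi}. The uniform estimates allow us to apply it from chords of order $\hbar$ up to the caustic, and hence to count the zeros.

Section II reduces the chord function, in a fixed neighbourhood of the origin, to integrals with the large parameter $|\Vxi|/\hbar$. Section III draws the consequences for the closest blind spots and for nonconvex curves. The uniform formula is derived in section IV and used in section V to locate and count the blind spots of a convex curve. Section VI treats two examples, including that of \cite{ZO10}, and section VII discusses the results.

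\section{Small chords and an integral over the circle}

Fix a smooth simple closed curve $\CC$, enclosing the area $\Ar=\pi R^2$, with a regular parametrization $\x(\theta)$, $\theta$ modulo $2\pi$. Dots denote derivatives in $\theta$. The semiclassical limit is $n\to\infty$ under the Bohr condition
\be
\Ar=2\pi\hbar\left(n+\tfrac12\right).
\label{Bohr}
\ee
Constants may depend on $\x(\theta)$, but never on $n$. A {\it symbol} is a smooth function with an asymptotic expansion $f\sim f_0+\hbar f_1+\cdots$ that holds with all derivatives. We write $\Vxi=r\e$, with $\e=(\cos\varphi,\sin\varphi)$. Smoothness in the chord always refers to $(r,\varphi)$, including $r=0$.

By a {\it Bohr-quantized state} we mean a normalized WKB (Lagrangian) state on $\CC$. It is microlocally $O(\hbar^\infty)$ away from $\CC$. Wherever $\CC$ is a graph $p=S'(q)$, it is microlocally a unimodular constant times
\be
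f(q;\hbar)\,e^{iS(q)/\hbar},\qquad f_0=|2\pi\dot q|^{-1/2},
\label{WKB}
\ee
where $f$ is a symbol. The same holds in rotated coordinates, smoothly in the angle of rotation, and the constants are related by Maslov's rule. Remainders are measured in Schwartz seminorms, so the terms $O(\hbar^\infty)$ below may be differentiated.

Exact eigenstates belong to this class. Indeed, let $\CC$ be the whole of a regular level set $H=E$ of a smooth confining Hamiltonian, with angle variable $\theta$. Under \eqref{Bohr}, the Weyl operator $\hat H$ has a simple eigenvalue $E+O(\hbar^2)$, whose eigenfunction has the above form \cite{Duistermaat,CdV,VuNgoc}. Every positive density $d\theta$ arises in this way, since $H-E$ can be multiplied by a positive function.

Take a partition of unity $\sum_l\omega_l=1$ near $\CC$, so fine that $\CC$ is a graph over $q$, or over $p$, in a ball around each support. Then $\chi=\sum_l\langle\psi|\hat T_{-\Vxi}\,\hat\omega_l|\psi\rangle+O(\hbar^\infty)$. If $r\le r_0$, with $r_0$ small but independent of $\hbar$, the translated support remains in its ball. Only one branch \eqref{WKB} then contributes to each term, and \eqref{chord} gives
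\be
\chi(\Vxi)=\sum_l\int dQ\;f_l(Q;r,\varphi,\hbar)\,e^{irF_l(Q;r,\varphi)/\hbar}+O(\hbar^\infty).
\label{local}
\ee
The $f_l$ are compactly supported symbols, and for a graph over $q$
\be
F_l=\frac{S(Q+re_q/2)-S(Q-re_q/2)}{r}-e_pQ .
\ee
Graphs over $p$ are treated in the momentum representation. The function $F_l$ is smooth at $r=0$, where it equals the {\it height}
\be
h(\theta)=\x(\theta)\wedge\e .
\ee
At $r=\hbar=0$ we also have $f_l\,dQ=\omega_l\,d\theta/2\pi$. The stationary points of $F_l$ are the realizations of $\Vxi$. Differentiating $rF_l$ at such a point shows that its stationary value $S_j(\Vxi)$ obeys
\be
dS_j=\x_j\wedge d\Vxi,
\label{gradient}
\ee
where $\x_j$ is the centre of the realization.

So far the curve was arbitrary. Let it now be {\it convex}, by which we always mean that its curvature is nowhere zero. Its chords fill a closed convex region $\DD$, bounded by the diameter caustic. Each interior chord $r\e\ne0$ has two realizations, at heights $h_-(r)<h_+(r)$. By \eqref{gradient}, their actions are
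\be
S_\pm=\int_0^r h_\pm(r')\,dr'\equiv\Phi\pm\zeta .
\label{actions}
\ee
Thus $\Phi$ is odd in $\Vxi$ and $\zeta$ is even. Slicing parallel to $\e$ shows that $2\zeta$ is the area inside $\CC$ that is left uncovered by its translate, so $2\zeta$ grows from $0$ at the origin to $\Ar$ at the caustic. As stationary values of the $F_l$, the ratios $S_\pm/r$ are smooth at $r=0$. There $\Phi/r=\bar h$ and $\zeta/r=d$, where $\bar h\pm d$ are the extreme heights.

The height has just two stationary points, both nondegenerate. Near a given direction, choose the partition so that each of them lies in only one support. For small $r$ we can then define a smooth coordinate $t$ in every integral \eqref{local} by
\be
F_l=\frac{\Phi}{r}+\frac{\zeta}{r}\cos t .
\ee
For the two pieces that contain a stationary point, this is the Morse lemma with parameters. On the others, $F_l$ has nonzero derivative and lies strictly between $S_-/r$ and $S_+/r$. The integrals now add up to a single integral over the circle, to which only the even part of the amplitude contributes. A smooth even periodic function is a smooth function of $u=\cos t$ \cite{Whitney}. After a partition of unity in $\varphi$, we therefore have, for $r\le r_0$,
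\be
\chi=e^{i\Phi/\hbar}\langle G\rangle_z+O(\hbar^\infty),\qquad
\langle G\rangle_z\equiv\frac1\pi\int_0^\pi dt\;G(\cos t)\,e^{iz\cos t},\qquad z=\frac\zeta\hbar,
\label{circle}
\ee
with a symbol $G(u;r,\varphi,\hbar)$. Its value $G_\varphi(u)$ at $r=\hbar=0$ is fixed by
\be
\langle G_\varphi\rangle_z=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{iz[h(\theta)-\bar h]/d},
\label{Gphi}
\ee
which is the classical integral \eqref{classical} up to a phase and a change of argument.

We shall use $\langle1\rangle_z=J_0(z)$ and $\langle u\rangle_z=iJ_1(z)$, together with
\be
|\partial_z^k\langle G\rangle_z|\le \frac{C_k\|G\|_{C^1}}{(1+z)^{1/2}},\qquad
|\partial_z^k\langle(1-u^2)G\rangle_z|\le \frac{C_k\|G\|_{C^2}}{(1+z)^{3/2}}.
\label{decay}
\ee
The first bound is van der Corput's lemma. The second follows from it, because integration by parts gives $iz\langle(1-u^2)G\rangle_z=\langle uG-(1-u^2)G'\rangle_z$.

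\section{Blind spots at small chords}

Putting $\Vxi=\hbar\Veta$ in \eqref{local} gives $\chi(\hbar\Veta)=\chi_s(\hbar\Veta)+O(\hbar)$ for bounded $\Veta$, with derivatives in $\Veta\neq0$. Hence every nondegenerate zero of the classical integral lies within $O(\hbar^2)$ of a unique blind spot.

The covariance matrix, used for a qualitative estimate in \cite{ZO10}, cannot in general say how close these zeros are. Take a circle, spread one third of the measure $d\theta/2\pi$ uniformly, and put the rest within a distance $w$ of one point. As $w\to0$, the covariance matrix has a positive definite limit. Yet $|\chi_s|\ge\frac23(1-w|\Veta|)-\frac13$, so for large $n$ there is no blind spot with $|\Vxi|\le\hbar/4w$.

The integrals \eqref{local} also show that nonconvex curves have very many blind spots. Let $\x_0$ be an ordinary inflection point, that is, a simple zero of the curvature. Let $\x_0+\kk_1,\dots,\x_0+\kk_m$ be the other points whose tangents are parallel to the tangent at $\x_0$. They include the two extremes of the height, so $m\ge2$.

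{\it Suppose that the curvature is nonzero at these $m$ points, and that the vectors $\kk_j$ span the plane and satisfy no nontrivial linear relation with integer coefficients. Then there are an open set $U$ of chords and a constant $C$ such that, for large $n$, every disc of radius $C\hbar$ centred in $U$ contains a blind spot. In particular, there are at least $cn^2$ blind spots, with $c>0$.}

These hypotheses hold for a generic (residual) set of curves whose curvature changes sign. Generically all inflections are ordinary and have distinct tangent directions. The $m$ points can then be moved independently by local deformations, so each of the countably many excluded relations defines a nowhere dense set.

To prove the statement, take $\e$ tangent at $\x_0$ and let $A_j=|\ddot h|^{-1/2}$ at the $j$th point. On the $m$-torus consider
\be
Z(\bm\phi)=\sum_{j=1}^mA_je^{i\phi_j},
\ee
and write $\bm\phi+\kk\wedge\Veta$ for the point with components $\phi_j+\kk_j\wedge\Veta$. We first find a point $\bm\phi^*$ where $Z$ is real and where the map $\Veta\mapsto Z(\bm\phi^*+\kk\wedge\Veta)$ has nonzero Jacobian at $\Veta=0$. Label the points so that $\kk_1\wedge\kk_2\ne0$. Fix $0<Y<\min(A_1,A_2)$, put $X_j=(A_j^2-Y^2)^{1/2}$ for $j=1,2$, and choose
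\be
A_1e^{i\phi_1^*}=\pm X_1+iY,\qquad A_2e^{i\phi_2^*}=X_2-iY,\qquad \phi_j^*=0\quad(j>2).
\ee
Up to an overall sign, the Jacobian is $Y(\kk_1-\kk_2)\wedge(\pm X_1\kk_1+X_2\kk_2+\sum_{j>2}A_j\kk_j)$. Its two values differ by $2YX_1\,\kk_1\wedge\kk_2\neq0$, so one of the two choices serves. By the invariance of the degree, there are a disc $|\Veta|\le\eta_*$ and an $\epsilon>0$ such that any continuous function within $\epsilon$ of
\be
Z(\bm\phi^*+\kk\wedge\Veta)-Z(\bm\phi^*)
\label{model}
\ee
on this disc has a zero there. Moreover, the points $\kk\wedge\Veta$ are dense in the torus, by Kronecker's theorem. By compactness, there is an $M$ such that any $\bm\phi$ is brought within $\epsilon/(2\sum A_j)$ of $\bm\phi^*$, in each component, by some $|\Veta|\le M$.

Now turn $\e$ through a small angle $\delta^2$, in the sense that splits $\x_0$ into two stationary points of $h$. Their separation is of order $\delta$, and at them $\ddot h=\pm c\,\delta\,(1+O(\delta))$. Their amplitudes $A'$ and $A''$ are thus of order $\delta^{-1/2}$, while $A'-A''=O(\delta^{1/2})$. Next fix $r>0$, and a neighbourhood $U$ of $r\e$, so small that these estimates persist for the stationary points of the $F_l$. Apply stationary phase to \eqref{local} and expand the actions by \eqref{gradient}. For $\Vxi\in U$ and bounded $\Veta$, we find that $\chi(\Vxi+\hbar\Veta)$ is a nonzero factor times
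\be
(A'+A'')\cos v+i(A'-A'')\sin v+\sum_{j=1}^m\tilde A_je^{i(\phi_j+\tilde\kk_j\wedge\Veta)}+O(\hbar).
\label{many}
\ee
Here the mean phase of the split pair has been factored out. Their half phase difference $v$ is an affine function of $\Veta$ with gradient of order $\delta$. The real phases $\phi_j$ depend on $\Vxi$ and $\hbar$, and $\tilde A_j\to A_j$, $\tilde\kk_j\to\kk_j$ as $\delta\to0$.

The first term of \eqref{many} takes the value $-Z(\bm\phi^*)$ at some $\Veta_0=O(1/\delta)$, and its gradient is only $O(\delta^{1/2})$. Within a distance $M$ of $\Veta_0$, choose $\Veta_1$ that brings the phases of the sum close to $\bm\phi^*$, as above. Since $M$ and $\eta_*$ do not depend on $\delta$, the expression \eqref{many} at $\Veta_1+\Veta$ is within $\epsilon$ of \eqref{model} for $|\Veta|\le\eta_*$, if first $\delta$ and then $\hbar$ are small. It therefore vanishes at a point whose distance from the origin is bounded independently of $\Vxi$ and $\hbar$. This proves the statement.

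\section{Joining the origin to the diameter caustic}

In this section and the next the curve is convex. The Fock state $|n\rangle$ is the Bohr-quantized state of the uniformly parametrized circle of radius $R$. At a chord of length $\rho$, its chord function is
\be
\chi_n(\rho)=e^{-\rho^2/4\hbar}L_n(\rho^2/2\hbar),
\ee
and Laguerre's equation becomes
\be
\hbar^2\left(\chi_n''+\chi_n'/\rho\right)+y^2\chi_n=0,\qquad y(\rho)=\sqrt{R^2-\rho^2/4}.
\label{ODE}
\ee
For this circle $h_\pm=\pm y$. We assign to each chord $\Vxi$ of $\CC$ the length $\rho(\Vxi)$ that uncovers the same area of the circle:
\be
\int_0^{\rho(\Vxi)}y(\rho')\,d\rho'=\zeta(\Vxi).
\label{rho}
\ee
Thus $\DD$ is the region $\rho\le2R$. For each of the two realizations of $\Vxi$, let $B_\pm$ be the modulus of the wedge product of the velocities $\dot\x$ at its tips. The corresponding quantity for the Fock state is $\rho y$, so we define
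\be
w_\pm=\sqrt{\frac{\rho y}{B_\pm}},\qquad \alpha=\frac{w_++w_-}{2},\qquad\beta=\frac{w_+-w_-}{2y}.
\label{alphabeta}
\ee
Note that $\rho$ and $\alpha$ are even in $\Vxi$, whereas $\beta$ is odd. In the limit $r\to0$, $w_\pm^2$ tends to the value of $d/|\ddot h|$ at the corresponding extreme of the height. We denote the limits of $\alpha$ and $\beta$ by $\alpha_\varphi$ and $\beta_\varphi$.

{\it The functions $\Phi$, $\rho$, $\alpha$ and $\beta$ are smooth at $r=0$ and extend smoothly across the caustic, with $\alpha>0$ and $\partial\rho/\partial r>0$. Uniformly in a fixed neighbourhood of $\DD$,}
\be
\chi(\Vxi)=e^{i\Phi/\hbar}\Big[a\,\chi_n(\rho)+b\,\hbar\chi_n'(\rho)+\langle(1-u^2)g\rangle_z\Big]+O(\hbar^\infty),
\label{all}
\ee
{\it where $a$, $b$ and $g$ are symbols, $a_0=\alpha$, $b_0=-i\beta$, and $g$ vanishes for $\rho\ge R$. Outside this neighbourhood $\chi=O(\hbar^\infty)$.}

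The leading term is explicit. Let $\omega(\rho)$ be a smooth cutoff, equal to one near zero and vanishing for $\rho\ge R$, and set
\begin{align}
\chi_{\rm un}(\Vxi)&=e^{i\Phi/\hbar}\big[\alpha\,\chi_n(\rho)-i\beta\,\hbar\chi_n'(\rho)+\omega(\rho)\,\Gamma(z,\varphi)\big],\label{uniform}\\
\Gamma(z,\varphi)&=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{iz[h(\theta)-\bar h]/d}-\alpha_\varphi J_0(z)-iR\beta_\varphi J_1(z).
\end{align}
{\it Then, in the same neighbourhood,}
\be
|\chi-\chi_{\rm un}|\le C\hbar\,\EE+O(\hbar^\infty),\qquad \EE=|\chi_n(\rho)|+\hbar|\chi_n'(\rho)|.
\label{error}
\ee
The quantity $\EE$ measures the local envelope of the chord function. The only oscillatory integral left in \eqref{uniform} is the classical one, which is needed in \eqref{old} as well.

We prove \eqref{all} in three overlapping regions. Its right side is linear in $(a,b,g)$, so the local results can be joined by a partition of unity. The statement outside the neighbourhood holds because $\CC$ does not meet its translate there.

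Consider first $r\ge r_1$, for any fixed $r_1>0$. Rotate the coordinates so that $\e=(1,0)$. Then $h=-q$ and $\chi=\int dq\,|\psi(q)|^2e^{-irq/\hbar}$. Let $\Lambda(q)$ be the difference between the upper and lower momenta on $\CC$, so that $\Lambda''<0$. The curve meets its translate only where $\Lambda(q)=r$, which is away from the turning points. Neighbourhoods of these can therefore be cut out of the integral, at a cost $O(\hbar^\infty)$. Of the four products of WKB branches only one can be stationary, as in \cite{ZO08}, and so
\be
\chi=-i\int dq\;\tilde f\,e^{i\Psi/\hbar}+O(\hbar^\infty),\qquad \Psi=\int_{q_{\min}}^q\Lambda\,dq'-rq .
\label{long}
\ee
The factor $-i$ is the Maslov phase. Near the stationary points, the symbol $\tilde f$ has the leading term $(2\pi)^{-1}|\dot q_{\rm up}\dot q_{\rm low}|^{-1/2}$.

Inside the caustic, $\Psi$ has a minimum with value $S_+$ and a maximum with value $S_-+\Ar$. Indeed, these values have $r$-derivatives $h_\pm$ and tend to $0$ and $\Ar$ as $r\to0$. Since $e^{i\Ar/\hbar}=-1$ and $|\Lambda'\dot q_{\rm up}\dot q_{\rm low}|=B_\pm$, stationary phase yields the two waves of \cite{OVS}:
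\be
e^{-i\Phi/\hbar}\chi=\sqrt{\frac{\hbar}{2\pi\rho y}}\left[W_+e^{i(z-\pi/4)}+W_-e^{-i(z-\pi/4)}\right]+O(\hbar^\infty),
\label{waves}
\ee
with symbols $W_\pm=w_\pm+O(\hbar)$. By \eqref{rho}, the functions $\chi_n(\rho)$ and $\hbar\chi_n'(\rho)$ have the same form with the same $z$. Their leading coefficients are $(1,1)$ and $(iy,-iy)$. These vectors are independent, so a $2\times2$ linear system determines symbols $a$ and $b$ that satisfy \eqref{all} with $g=0$. Its leading order reads
\be
a_0\pm iyb_0=w_\pm,
\label{match}
\ee
that is, $a_0=\alpha$ and $b_0=-i\beta$.

Next consider the caustic, where $\Psi_q=\Psi_{qq}=0$, $\Psi_{qqq}\neq0$ and $\Psi_{qr}=-1$. We use the smooth version of the theorem of Chester, Friedman and Ursell \cite[Theorems 7.5.13 and 7.7.18]{Hormander}. It provides a smooth change of variable that turns $\Psi$ into $t^3/3-\sigma t+\Psi_0$, with $\sigma$ and $\Psi_0$ smooth in $\Vxi$, and it expands the integral in Airy functions. Here $\Psi_{qr}\ne0$ implies $\partial_r\sigma\ne0$. Comparing stationary values inside the caustic gives $\frac43\sigma^{3/2}=\Ar-2\zeta$ and $\Psi_0=\Phi+\Ar/2$. The expansion is then
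\be
e^{-i\Phi/\hbar}\chi=(-1)^n\left[P\,\hbar^{1/3}\Ai(-\sigma\hbar^{-2/3})+\tilde P\,\hbar^{2/3}\Ai'(-\sigma\hbar^{-2/3})\right]+O(\hbar^\infty),
\label{Airy}
\ee
with symbols $P$ and $\tilde P$, where $P_0\ne0$ on the caustic. Any smooth extensions of $\sigma$ and $\Phi$ to the outside may be used. Two such extensions differ by $O(|\sigma|^\infty)$, which the decay of the Airy functions converts into $O(\hbar^\infty)$.

The same argument applies to the Fock state, with an Airy variable $\sigma_F(\rho)$. Equation \eqref{rho} says that $\sigma_F(\rho)=\sigma$, so $\rho$ is smooth across the caustic and $\partial_r\rho>0$. Let $(P_F,\tilde P_F)$ be the leading coefficients of $\chi_n$ in \eqref{Airy}. By Airy's equation, those of $\hbar\chi_n'$ are $\sigma_F'\,(\sigma\tilde P_F,-P_F)$. On the caustic these two vectors have the determinant $-\sigma_F'P_F^2\neq0$. We can again solve for symbols $a$ and $b$, with $g=0$, and $a_0=P_0/P_F\neq0$ on the caustic.

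Finally, let $r\le r_0$. Applying \eqref{circle} to the Fock state gives, up to $O(\hbar^\infty)$,
\be
\chi_n(\rho)=\langle G_F\rangle_z,\qquad \hbar\chi_n'(\rho)=\langle\tilde G_F\rangle_z,\qquad \tilde G_F=iyu\,G_F+\hbar\,\partial_\rho G_F .
\ee
Here $\rho$ is smooth in $(r,\varphi)$, with $\rho\sim rd/R$. At $r=\hbar=0$ we have $G_F=1$ and $\tilde G_F=iRu$. Hence, for small $r_0$, the two equations
\be
G(\pm1)=a\,G_F(\pm1)+b\,\tilde G_F(\pm1)
\ee
determine symbols $a$ and $b$. The difference $G-aG_F-b\tilde G_F$ vanishes at $u=\pm1$, so it equals $(1-u^2)g$ for a symbol $g$. This gives \eqref{all} in the last region.

Near any fixed interior chord $\Vxi\ne0$, the third term of \eqref{all} is $O(\hbar^{3/2})$, by \eqref{decay}. Comparison with \eqref{waves} then forces \eqref{match} in all three constructions. It follows that $\alpha$ and $\beta$ are as smooth as claimed. Also $\alpha>0$ on $\DD$, since $w_\pm>0$ inside, including $r=0$, and $a_0\ne0$ on the caustic.

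For \eqref{error}, and for the next section, we need two lower bounds:
\be
\EE\ge c\,(1+z)^{-1/2}\quad(\rho\le R),\qquad\qquad \EE\ge c\,\hbar^{2/3}\quad(\rho\le2R).
\label{envelope}
\ee
For small $\rho$, \eqref{decay} shows that $(\chi_n,\hbar\chi_n')$ differs from $(J_0,-RJ_1)$ by $O((\rho+\hbar)(1+z)^{-1/2})$, while $J_0^2+J_1^2\ge c/(1+z)$. At intermediate $\rho$, \eqref{waves} gives $\EE\ge c\hbar^{1/2}$. Near the caustic, $\EE$ is comparable to $\hbar^{1/3}|\Ai(-x)|+\hbar^{2/3}|\Ai'(-x)|$, with $0\le x\le C\hbar^{-2/3}$, and $(1+x)\Ai(-x)^2+\Ai'(-x)^2\ge c$. This proves \eqref{envelope}.

At $r=\hbar=0$ the function $g$ takes a value $g_\varphi$, with $G_\varphi=\alpha_\varphi+R\beta_\varphi u+(1-u^2)g_\varphi$. By \eqref{Gphi}, $\Gamma=\langle(1-u^2)g_\varphi\rangle_z$. Since $g-\omega g_\varphi=O(r+\hbar)$ in $C^2$, replacing $g$ by $\omega g_\varphi$ costs
\be
O\big((r+\hbar)(1+z)^{-3/2}\big)=O\big(\hbar(1+z)^{-1/2}\big)=O(\hbar\EE)
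\ee
for $\rho\le R$, and nothing elsewhere. Replacing $a$ and $b$ by their leading terms also costs $O(\hbar\EE)$. This completes the proof of \eqref{error}.

The interpolation \eqref{old} falls short of this accuracy even for a Fock state. In that case $G_F=1+O(\rho+\hbar)$, and \eqref{waves} fixes $G_F(\pm1)=(\zeta/\rho y)^{1/2}+O(\hbar)$. The estimate just used then gives, for small $\rho$,
\be
\chi_n=\sqrt{\zeta/\rho y}\;J_0(z)+O\big(\hbar(1+z)^{-1/2}\big).
\label{Hilb}
\ee
On the other hand, $\chi_s=J_0(z_s)$ with $z_s=R\rho/\hbar$. The first two terms of Hankel's expansion of $J_0$ yield
\be
\chi_n-\chi_{sc}=\sqrt{\frac2{\pi z}}\left[\frac{\sin(z-\pi/4)-\sin(z_s-\pi/4)}{8z}+O(\hbar+z^{-2})\right].
\ee
Because $z_s-z\sim\rho^3/(24R\hbar)$, the two sines are out of phase for $\rho$ of order $\hbar^{1/3}$. There the error of \eqref{old} reaches the order $\hbar^{2/3}\EE$.

\section{Nodal rings and the number of blind spots}

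The function $\chi_n$ has $n$ positive zeros $\rho_1<\dots<\rho_n$. All of them are smaller than $2R$, since the roots of $L_n$ are smaller than $4n+2$. We call the closed curve $\rho(\Vxi)=\rho_k$ the $k$th {\it ring}, and use $(\rho,\varphi)$ as coordinates on $\DD$. By \eqref{waves}, \eqref{Hilb} and the corresponding forms of $\hbar\chi_n'$,
\be
\zeta/\pi\hbar=k+O(1)\quad\textrm{on the $k$th ring},
\label{spacing}
\ee
uniformly away from the caustic. In particular $\rho_k\ge ck\hbar$ for all $k$.

The first two terms in the bracket of \eqref{uniform} are real and imaginary, respectively. One therefore expects blind spots where a ring meets the nodal lines of the classical function
\be
\mu(\rho,\varphi)=\frac\beta\alpha=\frac1y\,\frac{\sqrt{B_-}-\sqrt{B_+}}{\sqrt{B_-}+\sqrt{B_+}},
\label{mu}
\ee
on which the two realizations have equal amplitudes. The precise statement is as follows.

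{\it There is an integer $k_0$, independent of $n$, with this property. Let $\rho_*=O(\hbar)$ be a zero of $\chi_n'$ between $\rho_{k_0-1}$ and $\rho_{k_0}$. For large $n$, the blind spots with $\rho_*\le\rho\le2R$ are exactly the solutions of}
\be
\rho=\rho_k+\hbar\,s_k(\varphi),\qquad \mu_k(\varphi)=0,\qquad k_0\le k\le n.
\label{spots}
\ee
{\it Here $s_k$ and $\mu_k$ are smooth real functions which satisfy, with all derivatives and uniformly in $n$,}
\be
s_k=O(1/k),\qquad \mu_k(\varphi)=\mu(\rho_k,\varphi)+O(1/k),\qquad \mu_k(\varphi+\pi)=-\mu_k(\varphi).
\label{spotbounds}
\ee

To prove this, we first absorb all remainders into the coefficients. Let $V=e^{-i\Phi/\hbar}\chi-a\chi_n-b\hbar\chi_n'$. Since $z$ depends only on $\rho$, \eqref{decay} and \eqref{envelope} imply
\be
\partial_\varphi^j(\hbar\partial_\rho)^lV=O(\hbar\EE/\rho),\qquad \hbar\le\rho\le2R .
\ee
In this range, \eqref{ODE} shows that the derivatives $(\hbar\partial_\rho)^l\chi_n$ are $O(\EE)$. Define
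\be
\tilde a=a+\frac{V\chi_n}{\chi_n^2+\hbar^2\chi_n'^2},\qquad
\tilde b=b+\frac{V\hbar\chi_n'}{\chi_n^2+\hbar^2\chi_n'^2}.
\ee
Then $e^{-i\Phi/\hbar}\chi=\tilde a\chi_n+\tilde b\hbar\chi_n'$ exactly. Because $\chi(-\Vxi)=\chi(\Vxi)^*$, this identity survives if we replace $\tilde a$ by $[\tilde a(\Vxi)+\tilde a(-\Vxi)^*]/2$, and likewise $\tilde b$. The leading terms $\alpha$ and $-i\beta$ are unchanged. For $\rho/\hbar$ large enough, $\tilde a\ne0$ and
\be
\tilde b/\tilde a=-i\mu+\varepsilon,\qquad \varepsilon(-\Vxi)=\varepsilon(\Vxi)^*,\qquad
\partial_\varphi^j(\hbar\partial_\rho)^l\varepsilon=O(\hbar/\rho).
\label{eps}
\ee
The functions $\chi_n$ and $\chi_n'$ have no common zero, so $\chi_n'\neq0$ at a blind spot. In terms of the real function $\tau=\chi_n/\hbar\chi_n'$, the condition $\chi=0$ is thus equivalent to
\be
\tau+\mathrm{Re}\,\varepsilon=0,\qquad \mu-\mathrm{Im}\,\varepsilon=0 .
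\label{pair}
\ee

Now \eqref{ODE} gives the Riccati equation
\be
\hbar\tau'=1+(\hbar/\rho)\,\tau+y^2\tau^2 ,
\ee
which is regular at the caustic. Fix $\tau_0>0$ so small that $\frac12\le\hbar\tau'\le\frac32$ whenever $|\tau|\le\tau_0$ and $\hbar\le\rho\le2R$. At $\rho_*$ the function $\tau$ is infinite, and at $2R$ it is of order $\hbar^{-1/3}$, by \eqref{Airy}. Hence the part of $[\rho_*,2R]$ where $|\tau|\le\tau_0$ consists of disjoint intervals of length $O(\hbar)$, one around each $\rho_k$ with $k\ge k_0$. On each of them $\tau$ rises from $-\tau_0$ to $\tau_0$.

Choose $k_0$ so large that $|\varepsilon|<\tau_0$ and $|\hbar\partial_\rho\varepsilon|<\frac14$ for $\rho\ge\rho_*$. For each $\varphi$, the first equation \eqref{pair} then has exactly one solution in each interval, and none elsewhere. By the implicit function theorem and \eqref{eps}, this solution is $\rho_k+\hbar s_k(\varphi)$, where $s_k$ and its derivatives are $O(\hbar/\rho_k)=O(1/k)$. By uniqueness, $s_k$ has period $\pi$. We define $\mu_k$ as the restriction of the odd function $\mu-\mathrm{Im}\,\varepsilon$ to this curve, and \eqref{spots} and \eqref{spotbounds} follow.

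A continuous function with $\mu_k(\varphi+\pi)=-\mu_k(\varphi)$ has at least two zeros. Therefore, {\it for every Bohr-quantized state on a convex curve, the number $N$ of blind spots with $\rho_*\le\rho\le2R$ satisfies}
\be
N\ge2(n-k_0+1)=2n-O(1).
\label{lower}
\ee
No genericity is needed for this bound. The number $N$ may be infinite, as it is for the Fock state.

To obtain an asymptotic equality, call $\mu$ {\it nondegenerate} if its zeros in $[0,2R]\times S^1$ satisfy $\partial_\varphi\mu\neq0$, except at finitely many points with $0<\rho<2R$, where $\partial_\varphi^2\mu$ and $\partial_\rho\mu$ are nonzero. Label the level curves of $\rho$ by the uncovered fraction of the area, $s=2\zeta/\Ar$, and let $\nu(s)$ be the number of zeros of $\mu$ on such a curve. {\it If $\mu$ is nondegenerate, then}
\be
N=n\int_0^1\nu(s)\,ds+O(1).
\label{count}
\ee

Indeed, outside small fixed neighbourhoods of the exceptional points, the zeros of $\mu(\rho,\cdot)$ are uniformly simple. After enlarging $k_0$, \eqref{spotbounds} matches them one to one with the zeros of $\mu_k$, with a shift $O(1/k)$. Near an exceptional point $(\rho_c,\varphi_c)$, the index $k$ is of order $n$, so the error in \eqref{spotbounds} is $O(\hbar)$. There both $\mu_k$ and $\mu(\rho_k,\cdot)$ have nonzero second derivative, and hence at most two zeros, whose number is decided by the sign of the extreme value. For $\mu(\rho_k,\cdot)$ this value is comparable to $\rho_k-\rho_c$ in modulus. The two counts therefore agree unless $\rho_k-\rho_c=O(\hbar)$, which happens for a bounded number of rings. Thus $N$ is the sum of $\nu$ over the rings, up to $O(1)$. Finally, $\nu$ is a step function with jumps only in the interior of $[0,1]$, and by \eqref{spacing} and \eqref{Bohr} there are $ns+O(1)$ rings below any fixed $s$. This gives \eqref{count}.

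\section{Two deformations of a Fock state}

The first example shows that the coefficient in \eqref{lower} cannot be improved. Keep the circle $\x=R(\sin\vartheta,\cos\vartheta)$, but traverse it at a nonuniform speed, $d\theta=(1+\lambda\cos\vartheta)\,d\vartheta$, with $0<\lambda<1$. Then $\rho=r$, and $w_\pm^2$ is the product of the factors $1+\lambda\cos\vartheta$ at the two tips. The tips of the realization at $h_+$ lie at $\vartheta=\pi-\varphi\pm\gamma$, where $R\cos\gamma=y$, and those of the other are antipodal to them. Hence
\be
\mu=\frac{w_+^2-w_-^2}{y\,(w_++w_-)^2}=-\frac{4\lambda\cos\varphi}{R\,(w_++w_-)^2},
\ee
so that each ring with $k\ge k_0$ carries exactly two blind spots. In the core $\rho<\rho_*$ we use section III, with
\be
\chi_s=J_0(Rr/\hbar)-i\lambda\cos\varphi\,J_1(Rr/\hbar).
\ee
This has two nondegenerate zeros for each of the first $k_0-1$ roots of $J_0$, and no others in the core. For large $n$, this state therefore has {\it exactly $2n$ blind spots in $\DD$.}

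The second example is that of \cite{ZO10}: a Fock state evolved for a time $t$ by $H=c_3p^3+c_2p^2+c_1p$. The linear term only multiplies $\chi$ by a phase, and the quadratic term is removed by using $\xi_q-2c_2t\,\xi_p$ in place of $\xi_q$. What remains is the curve
\be
p=R\sin\theta,\qquad q=R\cos\theta+\tfrac12\kappa R\sin^2\theta,\qquad\kappa=6c_3tR,
\ee
and we take $\kappa>0$. Its curvature is proportional to $1-\kappa\cos^3\theta$, so it is convex for $\kappa<1$.

For a realization with tips at $\theta=\vartheta\pm\gamma$, $0<\gamma<\pi$, direct calculation gives
\begin{gather}
\xi_p=2R\cos\vartheta\sin\gamma,\qquad \xi_q=-2R\sin\vartheta\sin\gamma\,(1-\kappa\cos\vartheta\cos\gamma),\\
B=R^2\left|\sin2\gamma-2\kappa\sin\gamma\cos\vartheta\,(\cos^2\vartheta-\sin^2\gamma)\right| .
\end{gather}
At $\kappa=0$, the realizations at $h_\pm$ have $\vartheta=-\varphi$ and $\gamma=\gamma_0$, where $R\cos\gamma_0=\mp y$. Keeping $\Vxi$ fixed, we find $\gamma=\gamma_0+\kappa\sin\gamma_0\sin^2\varphi\cos\varphi+O(\kappa^2)$, and so
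\be
B=R^2|\sin2\gamma_0|\,(1-\kappa\cos\gamma_0\cos\varphi\cos2\varphi)+O(\kappa^2).
\ee
Substitution in \eqref{mu} yields
\be
\mu=-\frac{\kappa}{2R}\cos\varphi\,\cos2\varphi+O(\kappa^2).
\label{lines}
\ee
The constructions of section IV depend smoothly on $\kappa$, so \eqref{lines} holds with all derivatives on the whole of $[0,2R]\times S^1$. For small fixed $\kappa$, it follows that $\mu$ is nondegenerate with $\nu\equiv6$, and {\it $N=6n+O(1)$.}

The first order term in \eqref{lines} does not depend on $\rho$. This explains the radial lines seen in \cite{ZO10}: as $\kappa\to0$, the nodal lines of $\mu$ tend to the three straight lines
\be
\xi_p=0,\qquad\xi_q-2c_2t\,\xi_p=\pm\xi_p,
\ee
written in the original variables. For the values $c_2=1$ and $t=0.1$ used there, one of them is $\xi_p\approx0.83\,\xi_q$. The sequence of blind spots reported in \cite{ZO10}, for $n=5$, lies on $\xi_p=0.8172\,\xi_q$.

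For $\kappa>1$ the curve has ordinary inflections. Put $(X,Y)=(\cos\theta,\sin\theta)$, and let $(X_0,Y_0)$ be an inflection, so that $X_0^3=1/\kappa$. A tangent is parallel to the tangent there if $XY-X_0^3Y-Y_0^3X=0$. On the unit circle this condition factorizes as
\be
(X_0X+Y_0Y-1)\,(Y_0X+X_0Y+X_0Y_0)=0 .
\ee
The first factor gives the inflection itself. The second has two simple zeros, distinct from it, which satisfy $Y^2+2X_0^2Y_0Y-Y_0^4=0$. Thus $m=2$, and the curvature is nonzero at both points. The function
\be
X+\frac{X_0}{Y_0}(Y+Y_0)+\frac\kappa2\left(Y^2+2X_0^2Y_0Y-Y_0^4\right)
\ee
is affine in $(p,q)$ and vanishes at these two points, whereas at the inflection it equals $3X_0+3Y_0^2/2X_0>0$. The three points are not collinear, so $\kk_1$ and $\kk_2$ are linearly independent and section III applies. {\it For every $\kappa>1$ the evolved Fock state has at least $cn^2$ blind spots.}

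\section{Discussion}

For a convex curve, the separate approximations at small, intermediate and maximal chords are limits of the single expression \eqref{uniform}. It requires only areas, velocities at the tips of the chord and the classical average \eqref{classical}. It is exact for Fock states, gives $\chi(0)=1$ exactly, and has the uniform error \eqref{error}.

The blind spots obey a phase space counterpart of Sturm's oscillation theorem. When the reflection symmetry of a Fock state is broken, its $n$ nodal circles generally disappear. As long as the curve is convex, however, all but a bounded number of them leave behind at least one pair of blind spots. The first example of section III shows that the number of empty rings cannot be bounded independently of the parametrized curve. Two waves can cancel only on the lines where their amplitudes agree, which is why the count is linear in $n$. An inflection supplies further waves, which can cancel throughout an open region. The count then grows at least like the number of cells of area $\hbar^2$ in that region.

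All these results are asymptotic, with constants that depend on the curve, and they concern one degree of freedom. We have not counted zeros in the evanescent region outside $\DD$, where $\chi$ eventually falls below our remainders. For nonconvex curves we have proved only a lower bound. The density of their blind spots, and the crossover at $\kappa=1$ in the last example, remain open.

\end{document}
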